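# Representations of continuous functions between nested fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hancock, Pattinson and Ghani represented the continuous functions between streams by a nested fixed point. We determine how far this extends when the domain and codomain are themselves arbitrary nested fixed points of indexed containers. If the domain is coinductive, an explicit type of processors is complete, with no restriction on the codomain, the arities or the cardinalities.

For countable types, and any codomain with at least two elements, we find the exact limits. A countable representing type exists if and only if the domain is Borel. One whose elements can be run without backtracking exists if and only if the domain is a finite Boolean combination of $G_\delta$ sets. Both restrictions are proper. In particular, no countable nested fixed point represents the continuous Boolean functions on stream processors over $\mathbb N$.

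## Introduction

A program that transforms infinite data can inspect only finitely much of its argument before it commits to a given part of its result. It therefore computes a continuous function. For streams, Hancock, Pattinson and Ghani [1] proved a typed converse. Put
$$T_AB=\mu Z.\,B+Z^A,\qquad P_AB=\nu Z.\,T_A(B\times Z).$$
Then every continuous function $A^\omega\to B^\omega$ is computed by an element of $P_AB$. Such an element is a tree of instructions to read and to write. The inner fixed point forbids reading for ever without writing, so every element of the type is a total program.

Streams need one fixed point, whereas their processors need two. Later work replaced streams by trees [2, 3, 5], but kept both domain and codomain coinductive. It therefore does not cover functions on $P_AB$ itself. The general statement one would like is that the continuous functions between *any* two nested fixed points are represented by a third. We show that this is false, and find exactly when it holds for countable types.

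The difficulty comes from least fixed points in the domain. Consider the type
$$E=\mu Z_1.\,\nu Z_0.\,Z_0+Z_1$$
of bit streams with finitely many 1s. The program that searches for the first 0 is total on $E$, although it has a branch on which it reads for ever. That branch is harmless, because the stream it reads is not in $E$. A type of processors must recognise such branches. For $E$, another fixed point can do this. For $E^\omega$, infinitely many such conditions must be watched at once. For $T_{\mathbb N}B$, the question is whether an arbitrary tree has an infinite path.

These three examples turn out to illustrate all the possibilities. Call a representation *single-pass* if, as in [1], each piece of output is found by descending one path of the representative. Let $X$ and $Y$ be countable types, where $Y$ has at least two elements, and ask for a countable type that represents the continuous functions $X\to Y$.

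- If $X$ is a finite Boolean combination of $G_\delta$ sets, there is a single-pass representation.
- If $X$ is Borel but is not such a combination, there is a representation, but no single-pass one.
- If $X$ is not Borel, there is no representation. This happens exactly when the definition of $X$ contains a combinatorial pattern called a split.

For coinductive domains we also give a complete single-pass representation without any countability assumption. The completeness theorem of [1] is its special case for streams. All our arguments are classical, and take place in ZFC.

The paper is arranged as follows.

- Section 1 fixes the definitions.
- Section 2 defines processors for trees, and proves completeness for coinductive domains.
- Section 3 characterises the domains that admit a representation.
- Section 4 characterises those that admit a single-pass representation.
- Section 5 treats composition.
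- Section 6 discusses related work and what is left open.

## 1. Preliminaries

### 1.1 Nested fixed points

A *container* consists of the following data:

- a set $I$ of *sorts*, one of which is the root sort;
- for each sort $i$, a set $S_i$ of *shapes*;
- for each shape $s$, a set $\mathrm{Pos}(s)$ of *positions*;
- for each position $p$, a sort $\sigma(p)$ and a *priority* $\Omega(p)\in\{0,\dots,d\}$.

The number $d$ is finite, but the sets are arbitrary. We keep the sets $S_i$ disjoint, and likewise the sets $\mathrm{Pos}(s)$, silently taking copies where necessary.

A *path* from $i$ is a sequence of positions $p_1p_2\dots$ in which $p_1$ belongs to a shape of sort $i$, and $p_{n+1}$ to a shape of sort $\sigma(p_n)$. An infinite path is *good* if the largest priority that occurs infinitely often is even. An *address* is a finite path from the root sort. Its sort is that of its last position, or the root sort if it is empty.

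A *partial tree* $c$ assigns shapes of the appropriate sorts to some addresses, called its *nodes*. We require that if $up$ is a node, then $u$ is a node and $p\in\mathrm{Pos}(c(u))$. At other addresses we write $c(u)=\bot$. A *hole* of $c$ is an address that is not a node, and is either empty or of the form $up$ with $u$ a node and $p\in\mathrm{Pos}(c(u))$.

A *tree* is a partial tree without holes, and a *prefix* is a finite partial tree. A *branch* of a partial tree is an infinite path whose finite initial segments are all nodes.

The *type* $X$ of the container is the set of trees all of whose branches are good. We write $X_i$ for the type obtained by making $i$ the root sort. This is the usual concrete description of the nested fixed point
$$\cdots\,\nu Z_2.\,\mu Z_1.\,\nu Z_0.\ \Big(\sum_{s\in S_i}\ \prod_{p\in \mathrm{Pos}(s)}Z_{\Omega(p)}(\sigma(p))\Big)_{i\in I}$$
in $\mathsf{Set}^I$ (compare [6]), and we take it as the definition. For example, $P_AB$ has one sort. It has a reading shape with $A$ positions of priority 1, and for each $b\in B$ a writing shape with one position of priority 2. Every set is a type, and the product of two types is a type.

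We consider only non-empty types. We discard sorts with $X_i=\emptyset$, shapes with a position of such a sort, and then unreachable sorts. This does not change $X$. We fix a *default* element of each $X_i$. Write $\overline X$ for the set of all trees, and call $X$ *coinductive* if $X=\overline X$.

We shall often *fill* a partial tree, by putting a default element in every hole. The result is in $\overline X$. It is in $X$ if all branches of the partial tree were good, and in particular if the partial tree was a prefix.

### 1.2 Topology

We give $\overline X$ the product topology in the discrete coordinates $x(u)$. The sets $Nc=\{x\in\overline X: c\subseteq x\}$, for prefixes $c$, form a base. By filling, $X$ is dense in $\overline X$. We write $X\Rightarrow Y$ for the set of continuous functions from $X$ to $Y$.

A type is *countable* if its container has countably many sorts, shapes and positions. The type itself may of course have uncountably many elements. By listing the addresses, we then identify $\overline X$ with a closed subset of $A^\omega$, where $A$ consists of the shapes and $\bot$. Having a branch that is not good is an analytic condition, so $X$ is coanalytic. We say that $X$ is *BC* if it is a finite Boolean combination of $G_\delta$ subsets of $\overline X$, or equivalently of $A^\omega$.

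We write $\alpha|n$ for the first $n$ letters of a stream $\alpha$.

### 1.3 Representations

A *representation* of $X\Rightarrow Y$ is a type $R$ with a continuous map $e:R\times X\to Y$, such that every $f:X\Rightarrow Y$ equals $e(r,-)$ for some $r\in R$.

It is *uniform* if, for every countable type $Z$ and every continuous $f:Z\times X\to Y$, there is a continuous $\hat f:Z\to R$ with $e(\hat f z,x)=f(z,x)$.

It is *single-pass* if, for each address $v$ of $Y$, some procedure computes $e(r,x)(v)$ for all $(r,x)\in R\times X$ using the following actions:

- ask for $x(u)$, at any address $u$;
- ask for the shape of $r$ at a node, which must be the root the first time, and thereafter a child of the node of $r$ last asked about;
- halt with the result.

The next action may be any function of the answers received so far. No computability is assumed.

**Lemma 1.1.** *Suppose $Y$ has at least two elements. If $R$ represents $X\Rightarrow Y$, then it represents $X\Rightarrow 2$. If the first representation is single-pass, so is the second.*

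*Proof.* Choose $y_0,y_1\in Y$ that differ at an address $v$. Let $\pi(y)=0$ if $y(v)=y_0(v)$, and $\pi(y)=1$ otherwise. Use $\pi\cdot e$. A function $f:X\Rightarrow2$ is represented by any representative of $x\mapsto y_{f(x)}$. ∎

### 1.4 Results used

We use the following standard facts. The first three are in [7], and the last is the latest appearance record construction [8].

**(F1)** A non-empty closed subset of a zero-dimensional separable metrisable space is a retract of it.

**(F2)** If $C\subseteq2^\omega$ is coanalytic, there are prefix-closed sets $U_z\subseteq\mathbb N^*$, for $z\in2^\omega$, such that $z\in C$ if and only if $U_z$ has no infinite path. Whether $w\in U_z$ depends only on the first $|w|$ bits of $z$.

**(F3)** Infinite two-player games with countably many moves and Borel winning condition are determined (Martin).

**(F4)** Suppose that membership in a set of streams over a finite alphabet depends only on which letters occur infinitely often. Then the set is recognised by a finite deterministic parity automaton.

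## 2. Coinductive domain

In this section $X$ and $Y$ are arbitrary types. We define processors, and show that the total ones compute all continuous functions. When $X$ is coinductive, the total processors form a type.

### 2.1 Definition of *eat*

The sorts of the *processor container* are pairs $(c,j)$, where $c$ is a prefix for $X$ and $j$ is a sort of $Y$. The root sort pairs the empty prefix with the root sort of $Y$. There are two kinds of shape at $(c,j)$.

- $\mathbf{Get}\,h$, for each hole $h$ of $c$. Its positions are the shapes $a$ of the sort of $h$. Position $a$ has sort $(c\cup\{h\mapsto a\},j)$ and priority 1.
- $\mathbf{Put}\,b$, for each shape $b$ of sort $j$. Its positions are those of $b$. Position $q$ has sort $(c,\sigma(q))$ and priority $\Omega(q)+2$.

A *processor* is any tree of this container. Let $P(X,Y)$ be the type of processors all of whose branches are good.

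A node or branch of a processor $t$ *follows* $x\in X$ if it leaves every $\mathbf{Get}\,h$ through position $x(h)$. The $\mathbf{Put}$ positions in the address of a node form an address for $Y$, its *output address*. The nodes that follow $x$ and have output address $v$ lie on a single path. They are $\mathbf{Get}$ nodes, except possibly for a final $\mathbf{Put}\,b$. Define $\mathit{eat}(t,x)(v)=b$ if there is such a final node, and $\bot$ otherwise.

This makes $\mathit{eat}(t,x)$ a partial tree. Call $t$ *total* if $\mathit{eat}(t,x)\in Y$ for all $x\in X$.

**Lemma 2.1.** *We have $\mathit{eat}(t,x)\in Y$ if and only if every branch of $t$ that follows $x$ is good.*

*Proof.* The holes of $\mathit{eat}(t,x)$ correspond to the branches following $x$ that have finitely many $\mathbf{Put}$s. On these, the only recurring priority is 1, so they are not good. The branches of $\mathit{eat}(t,x)$ correspond to the branches following $x$ that have infinitely many $\mathbf{Put}$s. Under this correspondence the largest recurring priority increases by 2. ∎

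For total $t$, we compute $\mathit{eat}(t,x)(v)$ by descending $t$, guided by $x$ at each $\mathbf{Get}$ and by $v$ at each $\mathbf{Put}$. We return $\bot$ if the next position of $v$ is unavailable. The descent terminates, so $\mathit{eat}$ is jointly continuous on total processors and arguments.

### 2.2 Definition of *rep*

With uncountable arities, no reading order reaches every node of the argument. We must therefore choose what to read. The following lemma adapts the certificate argument of Blum and Impagliazzo [9].

**Lemma 2.2.** *Let $g:X\Rightarrow D$ with $D$ discrete, and let $c$ be a prefix. There is a strategy for reading holes, starting from $c$, which on every $x\in X\cap Nc$ stops at a prefix $c'\subseteq x$ such that $g$ is constant on $X\cap Nc'$.*

*Proof.* Call a prefix $c'$ a *certificate* if $g$ is constant on $X\cap Nc'$. The strategy works in rounds. If the current prefix is a certificate, it stops. Otherwise, by continuity, the current prefix extends to two certificates $c_0,c_1$ with different values. The round consists of reading holes that are nodes of $c_0$ or $c_1$, until there are no such holes left. This takes finitely many steps, and at least one.

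Fix $x\in X\cap Nc$ and a certificate $c_x\subseteq x$. In any round, one of the two chosen certificates, say $c_0$, has a value different from $g(x)$. Then $c_0$ and $c_x$ disagree at a common node $u$. Otherwise their union would be a prefix, and filling it would give an argument at which $g$ has two values.

The node $u$ was unread at the start of the round, since the prefix then held was contained in both $c_0$ and $x$. It has been read by the end of the round, since $u$ and its ancestors are nodes of both $c_0$ and $x$. So each round reads a new node of $c_x$. There are therefore at most $|c_x|$ rounds. ∎

Given $f:X\Rightarrow Y$, define $\mathit{rep}\,f$ corecursively. Each stage starts from a prefix $c$ and an address $v$ that is a node of $f(x)$ for every $x\in X\cap Nc$. Initially both are empty.

Using $\mathbf{Get}$ instructions, apply Lemma 2.2 to the function $x\mapsto f(x)(v)$. On reaching a certificate $c'$ with value $b$, issue $\mathbf{Put}\,b$. At each of its positions $q$, begin a new stage from $c'$ and $vq$.

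### 2.3 Completeness

**Theorem 2.3** (Completeness of processors). *Let $X$ and $Y$ be any types.*

1. *For every $f:X\Rightarrow Y$, the processor $\mathit{rep}\,f$ is total and $\mathit{eat}(\mathit{rep}\,f,-)=f$.*
2. *If $X$ is coinductive, the total processors are exactly the elements of $P(X,Y)$. Thus $P(X,Y)$ with $\mathit{eat}$ is a single-pass representation of $X\Rightarrow Y$.*

*Proof.* Fix $x\in X$. By induction on the nodes $v$ of $f(x)$, the stage for $v$ is reached along a path that follows $x$. By Lemma 2.2 it ends in $\mathbf{Put}\,f(x)(v)$. This proves (1).

The prefixes along any branch of a processor have a partial tree as their union. Filling it gives an $x\in\overline X$ which the branch follows. If $X=\overline X$, Lemma 2.1 now gives (2). ∎

A prefix of a stream has exactly one hole. Forgetting the sorts therefore identifies $P(A^\omega,B)$ with $T_AB$, and $P(A^\omega,B^\omega)$ with $P_AB$. This recovers both completeness theorems of [1].

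## 3. Borel domain

In this section and the next, $X$ and $Y$ are countable types, and we regard $X$ as a subset of $A^\omega$.

### 3.1 Sequential processors

We can now read the argument in a fixed order. For use in Section 4, we attach a colour to each letter read. Let $K$ be a finite set, and let $\kappa$ assign a colour in $K$ to each non-empty word over $A$.

A *sequential processor* is a tree of the following container. The sorts are those of $Y$. At sort $j$ there are the shapes $\mathbf{Put}\,b$ as before. There is also one shape $\mathbf{Get}$, whose positions are the pairs $(a,k)\in A\times K$, all of sort $j$ and priority 1.

A node or branch *follows* $\alpha\in A^\omega$ if its $n$th $\mathbf{Get}$ position, whenever there is one, is $(\alpha_{n-1},\kappa(\alpha|n))$. With this change, the definitions and arguments of Section 2.1 apply word for word. Call a branch *excused* if it has infinitely many $\mathbf{Get}$s and follows some $\alpha\notin X$.

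**Lemma 3.1.** *Let $Z$ be a countable type and let $f:Z\times X\to Y$ be continuous. There is a continuous map $z\mapsto t_z$ from $Z$ to sequential processors such that:*

1. *$\mathit{eat}(t_z,\alpha)=f(z,\alpha)$ for all $\alpha\in X$;*
2. *every branch of $t_z$ is good or excused.*

*Proof.* Regard $Z$ too as a set of streams. For a word $w$ of length $n$, let $V_w$ be the set of $(z',\alpha)\in Z\times X$ with $z'|n=z|n$ and $\alpha|n=w$. We construct $t_z$ corecursively from states $(w,v)$ in which $V_w$ is non-empty and $v$ is a node of every tree in $f(V_w)$. Initially $w$ and $v$ are empty.

If all trees in $f(V_w)$ have the same shape $b$ at $v$, issue $\mathbf{Put}\,b$, and continue at position $q$ from $(w,vq)$.

Otherwise issue $\mathbf{Get}$. At position $(a,k)$, continue from $(wa,v)$ if $k=\kappa(wa)$ and some element of $X$ begins with $wa$. At every other position, graft the processor that writes the default tree of the sort of $v$ without reading.

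Each coordinate of $t_z$ depends on finitely many letters of $z$, so the map is continuous. A path following $\alpha\in X$ never enters a graft. By continuity of $f$ at $(z,\alpha)$, every run of $\mathbf{Get}$s on it ends, and the shape then written at $v$ is $f(z,\alpha)(v)$. This proves (1).

A branch that enters a graft is good. Any other branch follows some $\alpha\in A^\omega$, which can be chosen in $X$ if there are only finitely many $\mathbf{Get}$s. If $\alpha\in X$, the branch is good by (1) and Lemma 2.1. Otherwise it is excused. ∎

### 3.2 Splits

A *$k$-path* is a non-empty finite path whose largest priority is $k$. An *antichain* is a set of nodes none of which is an ancestor of another.

A *split* of $X$ consists of an odd number $k$ and a non-empty set $H$ of sorts with the following property. For each $i\in H$, some $x_i\in X_i$ contains an infinite antichain of nodes whose sorts lie in $H$ and whose addresses are $k$-paths.

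For instance, $T_{\mathbb N}B$ and $P_{\mathbb N}B$ have splits, for any non-empty countable $B$. Take $k=1$, and use the children of a reading node.

The name comes from the corresponding pattern for finite tree automata, due to Niwiński and Walukiewicz [10]. The next two lemmas give a version of their dichotomy for infinitely many sorts and infinite arities.

**Lemma 3.2.** *If $X$ has a split, then every non-empty coanalytic set $C$ of streams over a countable alphabet is homeomorphic to a retract of $X$.*

*Proof.* A space of such streams embeds in $2^\omega$ as a $G_\delta$ set. So we may assume $C\subseteq2^\omega$, and take $U_z$ as in (F2).

Let $i\in H$. Concatenating the given $k$-paths yields an infinite path from $i$ that is not good, so $X_i\ne\overline{X_i}$. Since $X_i$ is dense, it has two distinct elements $y_i^0,y_i^1$. List the antichain in $x_i$ as $v_{i,0},v_{i,1},\dots$.

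For $z\in2^\omega$, $i\in H$ and $w\in\mathbb N^*$, define a tree $g(z,i,w)$ corecursively. It is $x_i$ with the following replacements, for each $n$.

- The subtree at $v_{i,2n}$, of sort $j$ say, is replaced by $y_j^{z_n}$.
- If $wn\in U_z$, the subtree at $v_{i,2n+1}$, of sort $j$ say, is replaced by $g(z,j,wn)$.

The addresses $v_{i,n}$ are non-empty, so this defines a tree, and each coordinate depends on finitely many bits of $z$. Fix an element of $X$ with a node of some sort $i\in H$. Let $g(z)$ be the result of replacing the subtree at that node by $g(z,i,\varepsilon)$, where $\varepsilon$ is the empty word.

The map $g:2^\omega\to\overline X$ is continuous, and the first clause makes it injective. By compactness it is an embedding with closed image.

A branch of $g(z)$ that passes through finitely many replacements ends inside one of the fixed trees, and is good. A branch that passes through infinitely many ends in a concatenation of $k$-paths, and is not good. A branch of the second kind exists exactly when $U_z$ has an infinite path. Hence $g^{-1}(X)=C$. So $C$ is homeomorphic to the closed subset $X\cap g(2^\omega)$ of $X$, and (F1) applies. ∎

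**Lemma 3.3.** *If $X$ has no split, then $X$ is Borel.*

*Proof.* For nodes $u,v$ of a tree $x$, write $u\prec_k v$ if $v=uw$ for a $k$-path $w$. This relation is transitive. All branches of $x$ are good if and only if, for every odd $k$, there is no infinite ascending $\prec_k$-chain.

For odd $k$ define
$$\rho_k(x,u)=\sup\{\rho_k(x,v)+1:u\prec_kv\},$$
with value $\infty$ if an infinite chain starts at $u$. This rank depends only on the subtree at $u$. On elements of $X_i$ it is a countable ordinal.

For countable $\gamma$, the condition $\rho_k(x,u)\le\gamma$ says that each $v$ with $u\prec_k v$ has rank at most $\delta$ for some $\delta<\gamma$. By induction on $\gamma$, it is a Borel condition on $x$. Suppose that one countable $\gamma$ bounds the root ranks of the elements of all the $X_i$, for all odd $k$. Then $X$ is the set of trees in which all these ranks are at most $\gamma$ at every node, and so $X$ is Borel.

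Otherwise, since there are countably many sorts, there is an odd $k$ for which the following set is non-empty:
$$H=\{i:\text{the ranks }\rho_k(x,\varepsilon),\ x\in X_i,\text{ are unbounded in }\omega_1\}.$$
Choose a countable $\gamma$ strictly above the ranks at all sorts outside $H$. For $i\in H$, choose $x_i\in X_i$ with root rank at least $\gamma+\omega$. By transitivity, for each $n$ there is a node $v_n$ with $\varepsilon\prec_kv_n$ and rank exactly $\gamma+n$. Its sort is in $H$.

Suppose $v_m$ is a proper ancestor of $v_n$. The path between them has priorities at most $k$, so $v_n\prec_k v$ implies $v_m\prec_k v$. Thus the rank of $v_m$ is at least that of $v_n$, and $m>n$. Each $v_m$ therefore has finitely many descendants among the $v_n$, as well as finitely many ancestors. We can greedily select an infinite antichain from them, which gives a split. ∎

### 3.3 Existence of representations

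**Theorem 3.4** (Representability). *Let $X$ and $Y$ be countable types, where $Y$ has at least two elements. The following are equivalent.*

1. *$X\Rightarrow Y$ has a representation by a countable type.*
2. *$X\Rightarrow Y$ has a uniform representation by $T_{\mathbb N}1$.*
3. *$X$ is Borel.*
4. *$X$ has no split.*

*Proof.* Clearly (2) implies (1), and Lemma 3.3 shows that (4) implies (3).

*(1) implies (4).* By Lemma 1.1 there is a representation $e:R\times X\to2$ with $R$ countable. Suppose $X$ has a split. Since $R$ is coanalytic, Lemma 3.2 gives a continuous surjection $s:X\to R$. The continuous function
$$f(x)=1-e(s(x),x)$$
must equal $e(s(x_0),-)$ for some $x_0\in X$. Evaluating at $x_0$ gives a contradiction.

*(3) implies (2).* Use sequential processors with a single colour. They form a closed set of streams over a countable alphabet. Let $C$ be the set of total ones, which is non-empty.

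By Lemma 2.1, $t\in C$ if and only if the following holds for all $\alpha\in A^\omega$ and all infinite sequences $\pi$ of positions: if $\alpha\in X$ and $\pi$ is a branch of $t$ following $\alpha$, then $\pi$ is good. Since $X$ is Borel, this is a Borel condition on $(t,\alpha,\pi)$. So $C$ is coanalytic.

The type $T_{\mathbb N}1$ has a split. Lemma 3.2 therefore gives continuous maps $\iota:C\to T_{\mathbb N}1$ and $s:T_{\mathbb N}1\to C$ with $s\cdot\iota=1_C$. Put $e(r,x)=\mathit{eat}(s(r),x)$. Given a continuous $f:Z\times X\to Y$, take $\hat f(z)=\iota(t_z)$, with $t_z$ from Lemma 3.1. This proves uniformity, and the case $Z=1$ shows that every continuous function is represented. ∎

In particular, no countable type represents $P_{\mathbb N}\mathbb N\Rightarrow2$. A different choice of stream processors would not help. Every non-empty Borel set is a continuous image of $\mathbb N^\omega$, so the same diagonal argument shows that no Borel type represents $\mathbb N^\omega\Rightarrow2$. Hence every countable type that does represent it has a split.

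## 4. Single-pass representations

The representation just constructed may consult many branches of $r$ to find one instruction. We now determine when this can be avoided.

**Theorem 4.1** (Single-pass representability). *Let $X$ and $Y$ be countable types, where $Y$ has at least two elements. The following are equivalent.*

1. *$X\Rightarrow Y$ has a single-pass representation by a countable type.*
2. *It has a uniform single-pass representation by a countable type of sequential processors, which has finitely many sorts if $Y$ has.*
3. *$X$ is BC.*

Clearly (2) implies (1). We prove the other two implications in turn.

### 4.1 Construction

Suppose that $X$ is a Boolean combination of $G_\delta$ sets $G_1,\dots,G_m\subseteq A^\omega$. Write $G_l=\bigcap_nO_{l,n}$, where the $O_{l,n}$ are open and decreasing in $n$, and $O_{l,0}=A^\omega$.

Let $\lambda_l(w)$ be the largest $n\le|w|$ such that every stream beginning with $w$ lies in $O_{l,n}$. Then $\lambda_l(\alpha|n)$ is non-decreasing in $n$, and is unbounded exactly when $\alpha\in G_l$. Take the subsets of $\{1,\dots,m\}$ as colours, and put
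$$\kappa(wa)=\{l:\lambda_l(wa)>\lambda_l(w)\}.$$
Then $\alpha\in G_l$ if and only if $l\in\kappa(\alpha|n)$ infinitely often. So there is a family $\mathcal F$ of sets of colours such that $\alpha\in X$ if and only if the set of recurring colours $\kappa(\alpha|n)$ belongs to $\mathcal F$.

Call a branch of a sequential processor *acceptable* if either

- it is good, or
- it has infinitely many $\mathbf{Get}$s, and the set of colours that recur in its $\mathbf{Get}$ positions is not in $\mathcal F$.

Let $R$ be the set of sequential processors all of whose branches are acceptable.

First, $R$ is a type. Label each position by its priority and, for $\mathbf{Get}$ positions, its colour. There are finitely many labels, and acceptability depends only on which of them recur. By (F4), a finite deterministic parity automaton recognises it. Pair each sort with a state of this automaton, let each position update the state, and give the position the automaton's priority. The type of this new container is $R$, with each node additionally labelled by the state that its address determines. The number of sorts has been multiplied by a finite number.

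Next, an acceptable branch that follows some $\alpha\in X$ must be good, by the choice of $\mathcal F$. So every element of $R$ is total, by Lemma 2.1. Evaluation by $\mathit{eat}$ is continuous and single-pass.

Finally, every excused branch is acceptable. The processors $t_z$ of Lemma 3.1 therefore lie in $R$, and we have a uniform representation. This proves that (3) implies (2).

### 4.2 Necessity

We first construct functions that cannot be evaluated on a prescribed set of illegitimate arguments.

**Lemma 4.2.** *Let $F\subseteq\overline X\setminus X$ be non-empty and compact. There is an $f:X\Rightarrow2$ that takes both values in every neighbourhood of every point of $F$.*

*Proof.* Let $W$ be the set of finite initial segments of elements of $F$. Since $F$ is closed and misses $X$, each $x\in X$ has a shortest initial segment outside $W$. Call this the *exit* of $x$.

Every $w\in W$ has arbitrarily long extensions in $W$. By density, each of these begins some element of $X$. Hence infinitely many exits extend $w$.

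Go through the countable set $W$. For each $w$, choose two exits extending it that have not yet been used, and give them the values 0 and 1. Give all remaining exits the value 0. Let $f(x)$ be the value of the exit of $x$. This function is locally constant and has the required property. ∎

Now assume (1). By Theorem 3.4, $X$ is Borel. By Lemma 1.1, there is a single-pass representation $e:R\times X\to2$ with $R$ countable. Fix its procedure, number the shapes of $R$, and put $L=\overline X\setminus X$.

A stream $\beta\in\{0,1,\mathsf{pass}\}^\omega$ names a finite or infinite sequence of shapes: delete the passes, and read each complete block $0^n1$ as shape number $n$. For $\alpha\in\overline X$, define the *run on* $(\alpha,\beta)$ as follows. Questions about the argument are answered from $\alpha$. The $n$th question about the representative is answered by the $n$th shape named by $\beta$. The run ends if the procedure halts, or if the required shape is missing or of the wrong sort.

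By filling, every finite history of a run also arises from some pair in $R\times X$. The procedure's next action is therefore always defined.

Each run traces a path in the container of $R$. Let $D$ be the set of pairs $(\alpha,\beta)$ for which the run is infinite and this path is finite or good. We need two properties of $D$.

**(a)** *$D$ is a finite Boolean combination of $G_\delta$ sets.* Having at least $n$ steps is an open condition on $(\alpha,\beta)$. So is meeting priority $k$ at least $n$ times. Hence being infinite, and meeting $k$ infinitely often, are $G_\delta$ conditions. There are finitely many priorities.

**(b)** *If $(\alpha,\beta)\in D$, then $\alpha\in L$.* The shapes supplied during the run form a partial tree along a single path, which is finite or good. Filling it gives an $r\in R$, and the procedure does not halt on $(r,\alpha)$. Hence $\alpha\notin X$.

Consider the game in which, in round $n$, Player I chooses $\alpha_n\in A$ and Player II chooses $\beta_n$. Player II wins if $\alpha\notin L$ or $(\alpha,\beta)\in D$. The game is Borel, so it is determined by (F3).

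Suppose that Player I has a winning strategy. It defines a continuous map $\beta\mapsto\alpha$ whose values all lie in $L$. Player II has only three moves, so the image $F$ of this map is compact. Take $f$ as in Lemma 4.2, and let $r\in R$ represent it.

For $\alpha\in F$, the procedure does not halt on $(r,\alpha)$. If it did, it would have read finitely much of $\alpha$, and $f$ would be constant on the part of $X$ in some neighbourhood of $\alpha$.

Let Player II simulate the procedure on $r$ and the stream being played, performing at most one action per round. Whenever the procedure asks for a shape of $r$, Player II spends the next rounds writing the code of that shape. In all other rounds Player II passes, waiting where necessary for letters of $\alpha$ to be played.

Against Player I's strategy, this produces some $\alpha\in F$. The run on $(\alpha,\beta)$ is the infinite run on $(r,\alpha)$. Its path lies in $r$, and so is finite or good. Thus $(\alpha,\beta)\in D$ and Player II wins, a contradiction.

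Player II therefore has a winning strategy, which defines a continuous map $\tau:\alpha\mapsto\beta$. By (b),
$$L=\{\alpha\in\overline X:(\alpha,\tau\alpha)\in D\}.$$
By (a), $L$ is a finite Boolean combination of $G_\delta$ sets, and so is $X$. This completes the proof of Theorem 4.1. ∎

### 4.3 Examples

In the following table $B$ is countable and non-empty, and the codomain is any countable type with at least two elements.

| Countable domain | Representation | Single-pass representation |
|---|---|---|
| Coinductive types | yes | yes |
| Types whose shapes have at most one position, such as $E$ | yes | yes |
| $T_AB$ and $P_AB$, with $A$ finite | yes | yes |
| $E^\omega$ | yes | no |
| $T_{\mathbb N}B$ and $P_{\mathbb N}B$ | no | no |

In the first row, $X=\overline X$. In the second, a tree has at most one branch, and the recurrence of a given priority is a $G_\delta$ condition. In the third, König's lemma shows that a tree belongs to the type exactly when, from each node, only finitely many nodes are reachable by reading. This is again $G_\delta$.

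The type $E^\omega$ is the standard $\mathbf\Pi^0_3$-complete set [7, §23.A]. It is therefore Borel but not BC, since BC sets are $\mathbf\Delta^0_3$. The types in the last row have splits.

### 4.4 The size of the representing type

The negative results need some bound on $R$. Without one, the discrete set of all continuous functions would represent itself. It is enough, however, to bound the number of constructors.

**Proposition 4.3.** *In condition (1) of Theorems 3.4 and 4.1, the representing type may have arbitrarily many sorts and arbitrary arities, provided that it has countably many shapes of each sort.*

*Proof.* Let $e:R\times X\to2$ be such a representation. Apply Lemma 2.2 to $e$, on the type $R\times X$. Each question has countably many possible answers, so the whole strategy mentions only countably many positions of $R$. Delete all other positions, and then the unreachable sorts. This gives a countable type $R'$.

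Filling defines a continuous map $\iota:R'\to R$. If $r'$ is the restriction of $r\in R$, the strategy receives the same answers from $\iota(r')$ as from $r$. Hence $e\cdot(\iota\times1)$ is a representation by $R'$.

It is single-pass if $e$ is. Once the procedure takes a deleted position, it is inside a known default tree and needs no further information about $r'$. Now apply the two theorems with codomain 2. Their conditions on $X$ do not depend on the codomain, and Lemma 1.1 reduces any codomain to this case. ∎

## 5. Composition

The lazy composition of [1] extends to the processors of Section 2. Let $X,Y,Z$ be arbitrary types. Let $t$ be a total processor from $X$ to $Y$, and $s$ a total processor from $Y$ to $Z$. The processor $s\otimes t$ runs the following simulation, remembering the prefix $c$ read so far and a current node of $s$.

- If the current node is $\mathbf{Put}\,b$, it issues $\mathbf{Put}\,b$. At each position it moves to the corresponding child in $s$.
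- If the current node is $\mathbf{Get}\,h$, it descends $t$ to compute the output at address $h$. An instruction $\mathbf{Get}\,u$ met in $t$ is answered from $c$ if $u$ is a node of $c$. Otherwise $u$ is a hole of $c$, and the simulation issues $\mathbf{Get}\,u$. The shape finally obtained selects a child in $s$.

**Proposition 5.1** (Correctness of composition).

1. *$s\otimes t$ is a total processor, and $\mathit{eat}(s\otimes t,x)=\mathit{eat}(s,\mathit{eat}(t,x))$ for all $x\in X$. In particular, if $X$ and $Y$ are coinductive, $\otimes$ maps $P(Y,Z)\times P(X,Y)$ to $P(X,Z)$.*
2. *If $X,Y,Z$ are countable and $X,Y$ are Borel, there is a continuous composition operation on the uniform representations of Sections 3 and 4.*

*Proof.* For (1), take any state of the simulation, and any $x\in X$ extending its prefix. Such an $x$ exists by filling. On $x$, every descent of $t$ terminates. Also $s$, running on $\mathit{eat}(t,x)\in Y$, performs only finitely many consecutive $\mathbf{Get}$s. So the simulation always reaches a next instruction, and defines a tree. Along nodes that follow $x$, it performs exactly the $\mathbf{Put}$s that $s$ performs on $\mathit{eat}(t,x)$. This gives the equation, and hence totality. The last assertion follows from Theorem 2.3.

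For (2), let $(R_1,e_1)$ represent $X\Rightarrow Y$ and $(R_2,e_2)$ represent $Y\Rightarrow Z$. The product $R_2\times R_1$ is a countable type. Apply uniformity of the representation of $X\Rightarrow Z$ to the continuous map
$$((r_2,r_1),x)\mapsto e_2(r_2,e_1(r_1,x)).\qquad ∎$$

## 6. Conclusion, related work

The completeness theorem for stream processors extends to every coinductive domain, with an arbitrary nested fixed point as codomain. Among countable types, single-pass representation extends exactly to the BC domains, and representation of any kind exactly to the Borel domains. Uniform representations are weak exponentials. Theorem 3.4 therefore also identifies the weakly exponentiable objects in the category of countable types and continuous maps.

Ghani, Hancock and Pattinson [2] extended their representation to final coalgebras of finitary containers. Hyvernat [3] treated indexed containers. For infinite arities, his construction corresponds to a topology in which an entire layer of a tree is a single observation. Yoshida [5] records that completeness had not been established for either representation. Our processors differ from theirs in reading one node at a time, and Theorem 2.3 proves completeness for the product topology at all arities.

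Garner [4] characterised the continuous stream functions themselves, without redundancy, using comodels. Yoshida [5] extended that characterisation to those tree functions that inspect a single path of their *argument*. Our single-pass condition restricts access to the *representative*, and leaves access to the argument free.

The description of nested fixed points by parity conditions goes back to Santocanale [6]. Pradic and Price [16] use related descriptions to study Weihrauch problems. For finite containers, our types are essentially deterministic tree languages. In that setting the split dichotomy is due to Niwiński and Walukiewicz [10]. Murlak [11] computes the Wadge degree of such a language, which determines its place in our classification.

The diagonal argument in Theorem 3.4 is that of Cantor and Lawvere [12]. The growth in descriptive complexity on passing to function spaces is familiar from the Kleene–Kreisel functionals; see Schröder and Selivanov [13]. The game in Section 4.2 uses an idea from two other settings. Debs and Saint Raymond [14] study the passage from continuous liftings on compact sets to global liftings. Boker, Kuperberg, Kupferman and Skrzypczak [15] show that automata which are good for trees can resolve their nondeterminism on the fly.

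Two limitations remain. For uncountable types with inductive constraints in the domain, we have proved that total processors are complete, but have not classified when a representing type of comparable size exists. Also, our proofs use choice and Borel determinacy. It would be useful to know how much of the positive theory can be recovered constructively from bar induction, as it can for streams.
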